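\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}
\def\Sp{\mathrm{Sp}}\def\Ad{\mathrm{Ad}}\def\Rot{\mathrm{Rot}}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\fa{\mathfrak a}
\begin{document}

\begin{center}
{\bf\Large Hyperchaos without a threshold in quantum dots coupled to bosons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Evidence for hyperchaos in kicked Dicke models has come from simulations and truncated moment equations. We prove it for the full classical limit, with any number $M$ of boson modes, any nonzero couplings and all but countably many periods. At infinite field temperature there are only two cases. If the kick preserves $J_x$ up to sign, all Lyapunov exponents vanish. For every other analytic kick, however weak, there are $M+1$ distinct positive exponents, the largest possible number. With field noise of any strength, and under a mild condition on the kick, the same numbers are the almost sure infinite-time exponents from every initial condition. The hyperchaos survives weak loss. We also obtain the exact quantum map of the dots at infinite field temperature, for every number of dots.
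\end{abstract}

PACS number(s): 05.45.Jn, 05.45.Mt, 42.50.Pq

\section{Introduction}

The Dicke Hamiltonian describes $N$ two-level systems, such as quantum dots, in a common boson field. It is a standard model of quantum chaos \cite{review}. Following the quantum logistic map of Goggin, Sundaram and Milonni \cite{GSM}, Ahadpour and Hematpour \cite{AH} added a periodic kick and truncated the moment equations. They reported a transition to chaos and then to hyperchaos, that is, to more than one positive Lyapunov exponent, as the kick parameter $r$ grows. The numbers used there as exponents are eigenvalues of the Jacobian at fixed points, and they do not decide the question. For example, for $1/2<r<1$ the eigenvalues $r,2r-1,2r-1$ found at the origin are positive, but they make the origin attracting.

Ray, Ghosh and Sinha \cite{RGS} later kicked the coupling instead. They found two positive exponents numerically, setting in near a critical kick strength; see also \cite{SRS}. Numerical evidence for chaos caused by bath noise appears in \cite{Baud}. The closest rigorous results concern kicked rotors with very large kicks. Positive exponents are known for noisy standard maps \cite{BXY} and noisy coupled standard maps \cite{BXYa}. For a single standard map they were recently obtained without noise \cite{OAI,Sl}. We know of no proof of hyperchaos in a kicked Dicke model.

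Here we prove hyperchaos of maximal order, with no truncation and no largeness condition on the kick or the coupling. Theorem 1 determines exactly which kicks produce it in the noiseless system at infinite temperature. Theorem 2 shows that, with arbitrarily weak noise, the same exponents govern infinite orbits from every initial condition.

The starting point is that Chirikov's random phase approximation \cite{Ch} becomes exact at large field amplitude. Randomly rotated twists of the sphere were studied in \cite{LSSW}. In our case only one angle per period is random, and the main work is to show that it controls the whole tangent map in dimension $2M+2$. We borrow the maximal rank method of control theory \cite{JS}, Nummelin's splitting \cite{Nu}, the Goldsheid--Margulis theorem \cite{GM} and the entropy method for random walks \cite{KV}. The use of noise to prevent cancellations follows the idea of \cite{BXY}.

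Section 2 derives the classical and quantum maps. Section 3 treats the Lyapunov exponents, and Section 4 concludes. The rank computation is in the Appendix.

\section{The model}

With $S=N/2$, the Hamiltonian is
\begin{multline}\label{H}
H=\sum_{k=1}^M\omega_ka_k^\dagger a_k+\omega_AJ_z
+\sum_{k=1}^M\frac{\gamma_k}{\sqrt N}(a_k^\dagger+a_k)(J_-+J_+)\\
+rS\,v(J/S)\sum_n\delta(t-nT).
\end{multline}
Here $\omega_k>0$ and $v$ is a real, symmetrically ordered polynomial. For $M=1$ this is the Hamiltonian of \cite{AH} with a Hermitian kick. We assume throughout:

\medskip\noindent
{\bf (A)} All $\gamma_k$ are nonzero, the $2M$ numbers $e^{\pm i\omega_kT}$ are distinct, and $e^{i\omega_1T}$ is transcendental.
\medskip

For distinct frequencies this excludes only countably many $T$. For $M=1$ and $\omega_1=1$, Lindemann's theorem shows that every rational $T>0$ is allowed.

Put $s=J/S$, $z_k=\sqrt{2/S}\,a_k$ and $g_k=2\gamma_k$. The classical limit $N\to\infty$ has phase space $S^2\times\C^M$, and between kicks
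\begin{equation}\label{ode}
\dot s=\Big(\sum_kg_k\,\mathrm{Re}\,z_k\;\mathbf e_x+\omega_A\mathbf e_z\Big)\times s,
\qquad \dot z_k=-i\omega_kz_k-ig_ks_x .
\end{equation}
The kick acts on $s$ by the time-$r$ map $K$ of the Hamiltonian $v$. In the classical results, $K$ may be any real analytic symplectic diffeomorphism of $S^2$. The period map $F$ is the flow (\ref{ode}) for time $T$, followed by $K$.

The lowest-order quantum fluctuations evolve by the tangent map \cite{LP}. We write $e^{n\lambda_1(n)}\ge e^{n\lambda_2(n)}\ge\cdots$ for the singular values of the tangent map over $n$ periods.

Let $u=s_x$, and let $\theta$ be the angle about the $x$ axis. These are canonical coordinates. The \emph{poles} are the points $u=\pm1$, and the \emph{parallels} are the circles of constant $u\in(-1,1)$. Rotation about the $x$ axis by $\alpha$ is written $\Rot_\alpha$. Define
\[
R=\mathrm{diag}(e^{-i\omega_kT}),\qquad c_k=\frac{g_k}{\omega_k}(e^{-i\omega_kT}-1),\qquad b(z)=\mathrm{Re}\sum_k ic_kz_k,
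\]
and $\tau=\sum_k(g_k/\omega_k)^2(\sin\omega_kT-\omega_kT)$. Put
\begin{equation}\label{Fa}
F_\alpha(s,z)=\big(K(\Rot_{\alpha+b(z)+\tau u}\,s),\;Rz+cu\big).
\end{equation}
When $\omega_A=0$, direct integration of (\ref{ode}) gives $F=F_0$. By (A) and the Vandermonde determinant,
\begin{equation}\label{span}
\mathrm{span}_\R\{c,Rc,\dots,R^{2M-1}c\}=\C^M,\qquad\bigcap_{t\ge0}\ker(b\circ R^t)=0 .
\end{equation}
For any $\omega_A$, the maps $F_\alpha$ describe large fields.

\begin{lemma}\label{large}
If $|z^j|\to\infty$ and $b(z^j)\to\alpha$ modulo $2\pi$, then
\[
F(s,z^j+\zeta)-(0,Rz^j)\to F_\alpha(s,\zeta)
\]
locally uniformly, with all derivatives. Moreover $DF$ and its inverse are bounded on the whole phase space.
\end{lemma}

\begin{proof}
Let $\psi_j(t)=\int_0^t\sum_kg_k\mathrm{Re}(e^{-i\omega_kt'}z^j_k)\,dt'$, so that $\psi_j(T)=b(z^j)$. Substitute $s=\Rot_{\psi_j}\tilde s$ and $z_k=e^{-i\omega_kt}z_k^j+\zeta_k$. Then $(\tilde s,\zeta)$ solves (\ref{ode}) with $\mathbf e_z$ replaced by $\Rot_{-\psi_j(t)}\mathbf e_z$. The coefficients are bounded independently of $z^j$. Hence so are the solution and each of its derivatives in the initial data, on compact sets. This bounds $DF$, and also its inverse, since $DF$ is symplectic.

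Along a subsequence, $\dot\psi_j/|z^j|$ converges in $C^1[0,T]$ to a nonzero trigonometric sum. This sum has finitely many zeros, and integration by parts away from them shows that $e^{i\psi_j}\to0$ weakly in $L^2[0,T]$. The solutions are equicontinuous in $t$, so in the integral form of the equation the $\omega_A$ term tends to zero. Every limit point therefore solves the equation with $\omega_A=0$. The derivative bounds upgrade the convergence to all derivatives.
\end{proof}

Call a sequence of probability measures $\mu_j$ on $S^2\times\C^M$ \emph{flat} if $\|\mu_j^w-\mu_j\|\to0$ for every $w\in\C^M$. Here $\mu^w$ is the translate of $\mu$ by $w$ in the field variable, and the norm is total variation. An example is a fixed spin distribution times a thermal field whose temperature tends to infinity.

\begin{lemma}\label{phases}
Let $\mu_j$ be flat, with weakly convergent spin marginals. Let $R_j=e^{-\kappa_j}R$ with $\kappa_j\to0$. Then $|z|\to\infty$ in probability. For each $n$, the angles $b(R_j^tz)$, $0\le t<n$, converge in law to independent uniform angles, independent of $s$.
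\end{lemma}

\begin{proof}
A ball has arbitrarily many disjoint translates, all of asymptotically equal mass, so its mass tends to zero.

A nontrivial character of the angles has the form $e^{ib(p(R_j)z)}$, with $p$ a nonzero integer polynomial. By (A), $p(e^{-i\omega_1T})\ne0$, so there is $w$ with $b(p(R)w)=\pi$. For bounded $f$, translation by $w$ multiplies $\int f(s)e^{ib(p(R_j)z)}d\mu_j$ by a factor tending to $-1$. By flatness it changes the integral by $o(1)$. Hence the integral tends to zero.
\end{proof}

The same two facts give a quantum map that contains all orders in $1/N$. Let $\Pi_m$ be the spectral projections of $J_x$, and let $U=e^{-irSv(J/S)}$.

\begin{proposition}
Fix $N$, and start from the product of a state $\rho_0$ of the dots and a thermal state of the free field. As the temperature tends to infinity, the reduced state of the dots after $n$ periods tends to $\rho_n$, where
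\[
\rho_{n+1}=U\Big(\sum_m\Pi_m\rho_n\Pi_m\Big)U^\dagger .
\]
\end{proposition}

\begin{proof}
Thermal states are Gaussian mixtures of coherent states, and the mixing measures are flat. Let $H_0$ be (\ref{H}) with $\omega_A=r=0$. Displace a coherent state to the vacuum along its free motion, and rotate the spin as in Lemma \ref{large}. Between kicks the Hamiltonian becomes $H_0+\omega_A(J_z\cos\psi+J_y\sin\psi)$.

Expand in $\omega_A$. The Dyson series is dominated by an exponential series. Applied to a fixed vector, each term of positive order integrates products of the functions $e^{\pm i\psi(t_l)}$ against fixed continuous vector functions. By weak convergence, it tends to zero at large amplitude. So in the strong limit each period acts as $Ue^{-i\alpha_tJ_x}e^{-iTH_0}$, and by Lemma \ref{phases} the $\alpha_t$ are independent and uniform.

Averaging over $\alpha_t$ removes the blocks of the state that are off-diagonal in $J_x$. On each diagonal block $e^{-iTH_0}$ acts only on the field, so it drops out of the partial trace.
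\end{proof}

\section{The onset of hyperchaos}

By the \emph{random phase model} we mean the composition of maps $F_{\alpha_t}$ with independent uniform $\alpha_t$. Let $(\theta_t,u_t)$ be the spin just before the kick in step $t$. The $\theta_t$ are independent and uniform, and
\[
u_{t+1}=u(K(\theta_t,u_t)).
\]
This is a Markov chain. It preserves Lebesgue measure because $K$ preserves area.

Write the tangent space as $V=P\oplus Q$, with coordinates $(\delta\theta,\delta u)$ on $P$ and $\delta z$ on $Q$. Let $e$ be the vector $\partial_\theta$. The tangent map of one step is $D(\theta_t,u_t)B$. Here $D$ is the Jacobian matrix of $K$ on $P$ and the identity on $Q$, and
\[
B(\delta\theta,\delta u,\delta z)=\big(\delta\theta+\tau\,\delta u+b(\delta z),\ \delta u,\ R\,\delta z+c\,\delta u\big).
\]
Both matrices lie in $\Sp=\Sp(2M+2,\R)$. Passing to orthonormal frames is a symplectic rescaling that depends only on $u$, and it makes the one-step matrices bounded.

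Let $\Sigma\subset(-1,1)$ be the set of $u$ whose parallel is mapped by $K$ onto a parallel. It is the zero set of the analytic function $\oint(\partial_\theta(u\circ K))^2d\theta$. So it is either discrete or the whole interval. In the second case $u\circ K$ is a homeomorphic function of $u$ that preserves length, and therefore $u\circ K=\pm u$.

\begin{proposition}\label{rank}
Suppose that $\Sigma$ is discrete. There is $n_*$ such that, for every $u_0\in(-1,1)\setminus\Sigma$, the map
\[
(\theta_0,\dots,\theta_{n_*-1})\mapsto\big(u_{n_*},\,D(\theta_{n_*-1},u_{n_*-1})B\cdots D(\theta_0,u_0)B\big)
\]
is a submersion into $(-1,1)\times\Sp$ at some point.
\end{proposition}

The proof is in the Appendix. We combine it with the following theorem of Goldsheid and Margulis \cite{GM}. Take independent, identically distributed matrices in $\Sp(2m,\R)$ with integrable log-norm, whose support generates a Zariski dense subgroup. Then the top $m$ Lyapunov exponents of their product are positive and distinct.

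\begin{theorem}\label{main}
Assume (A). There are functions $\Lambda_1(u),\dots,\Lambda_{M+1}(u)$ with the following property. For every flat sequence $\mu_j$ of initial distributions with a fixed absolutely continuous spin marginal, and every $\varepsilon>0$, the map $F$ satisfies
\begin{equation}\label{limit}
\lim_{n\to\infty}\limsup_{j\to\infty}\ \mu_j\Big\{\max_{i\le M+1}|\lambda_i(n)-\Lambda_i(u_0)|\ge\varepsilon\Big\}=0 .
\end{equation}
Exactly one of the following holds.
\begin{enumerate}
\item[(1)] $u\circ K=\pm u$, and all $\Lambda_i$ vanish.
\item[(2)] $\Sigma$ is discrete, the $\Lambda_i$ are constant on each component of $(-1,1)\setminus\Sigma$, and
\[
\Lambda_1>\Lambda_2>\dots>\Lambda_{M+1}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{large} and \ref{phases}, for fixed $n$ the joint law of $u_0$ and the $\lambda_i(n)$ converges to that of the random phase model. It suffices to prove that $\lambda_i(n)\to\Lambda_i(u_0)$ almost surely in that model, for almost every $u_0$.

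In case (1), $u_t=\pm u_0$. The matrices are bounded, preserve the flag $\R e\subset\R e\oplus Q\subset V$, and act isometrically on its successive quotients. Their products grow at most polynomially.

In case (2), fix a point outside $\Sigma$ and use orthonormal frames. Proposition \ref{rank} and the submersion theorem give an interval $I$ around that point, an interval $I'$, a bounded open set $O\subset\Sp$ and $\eta>0$ with the following property. From every $u_0\in I$, the joint law of $u_{n_*}$ and the $n_*$-step matrix dominates $\eta$ times the uniform probability on $I'\times O$.

Observe the chain at multiples of $n_*$. At each visit to $I$, toss a coin with success probability $\eta$. On success draw the next pair uniformly from $I'\times O$, and otherwise draw it from the remaining part of its law. Cut the trajectory after each successful draw. Every piece after the first starts uniformly in $I'$, independently of all earlier matrices. So the durations and matrix products of these pieces form an independent, identically distributed sequence.

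By Birkhoff's theorem, for almost every $u_0\in I$ the visits to $I$ almost surely have positive frequency, and then so do the successes. The duration of a piece therefore has finite mean, and its matrix has integrable log-norm. The last factor of that matrix is uniform on $O$ and independent of the others. Hence its support has interior points and is Zariski dense.

Apply the Goldsheid--Margulis theorem and divide by the mean duration. The unfinished piece at time $n$ has length $o(n)$. We obtain distinct positive limits that are the same for almost all $u_0\in I$. Overlapping intervals $I$ give equal limits.
\end{proof}

As an example, take $v=v(s_z)$. Then $u\circ K=u\cos\phi-s_y\sin\phi$ with $\phi=rv'(s_z)$. Comparing the points $(u,\pm s_y,s_z)$ shows that $\Sigma$ is empty unless $\phi$ is a constant in $\pi\mathbb Z$. For the usual twist $v=s_z^2/2$, and for every $v(s_z)$ of degree at least two, the dependence on $r$ is therefore:

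\smallskip\noindent
(1) for $r=0$, all exponents vanish;\\
(2) for $r\ne0$, the system is hyperchaotic, with $M+1$ positive exponents.
\smallskip

In (\ref{limit}) the temperature tends to infinity before the time does. A weak bath removes the need for this order of limits. After each period, damp the field and add noise:
\begin{equation}\label{bath}
x_{t+1}=\Gamma_\kappa F(x_t)+(0,\sigma\xi_{t+1}),\qquad\Gamma_\kappa(s,z)=(s,e^{-\kappa}z).
\end{equation}
The $\xi_t$ are independent standard Gaussian vectors in $\C^M=\R^{2M}$. Tangent maps are taken at fixed noise. By (\ref{ode}), the field component of $F(s,z)$ differs from $Rz$ by a bounded amount, so for $\kappa>0$ the mean energy stays bounded.

\begin{theorem}\label{noise}
Assume (A), that $\Sigma$ is empty, and that $K$ maps neither pole to a pole. Let $\Lambda_1>\dots>\Lambda_{M+1}>0$ be the constants of Theorem \ref{main}. Fix any $\sigma>0$. Then for $i\le M+1$:
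\begin{enumerate}
\item[(1)] If $\kappa=0$, then from every initial point $\lambda_i(n)\to\Lambda_i$ almost surely. In particular, the exponents do not depend on $\sigma$.
\item[(2)] For each $\varepsilon>0$ there is $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$ and every initial point, $\limsup_n|\lambda_i(n)-\Lambda_i|\le\varepsilon$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from part (2). Fix $k\le M+1$ and put $\Lambda=\Lambda_1+\dots+\Lambda_k$. Let $G(t,L)$ be the log-norm of the $k$th exterior power of the tangent map from time $t$ to time $t+L$. Then $|G(t,L)|\le CL$, and $G(0,n)/n=\lambda_1(n)+\dots+\lambda_k(n)$. It suffices to compare $G(0,n)/n$ with $\Lambda$.

\emph{Step 1: uniform smoothing.} Use the field coordinate $\zeta_t=z_t-(e^{-\kappa}R)^tz_0$. A \emph{reference system} is one of the following:
\begin{itemize}
\item[(i)] the system (\ref{bath}) with $\kappa=0$ and any initial point;
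\item[(ii)] the system $y_{t+1}=F_{\alpha_t}(y_t)+(0,\sigma\xi_{t+1})$, with any fixed angles $\alpha_t$ and $y_0=(s,0)$.
\end{itemize}
Attach an orthonormal symplectic frame to the initial point. Consider any sequence of reference systems, or of systems (\ref{bath}) with $\kappa\to0$ and arbitrary initial points. By Lemma \ref{large}, a subsequence converges to a reference system. This means that at each time the state $(s,\zeta)$ and the transported frame converge in $C^1_{\rm loc}$ as functions of the noise.

Put $n_0=n_*+3$. For a reference system, let $\Psi$ send $(\xi_1,\dots,\xi_{n_0})$ to the state and frame at time $n_0$. This is an analytic map into the bundle of symplectic frames. We claim that it is a submersion somewhere, and hence almost everywhere.

We may use the fields at times $1,\dots,n_0$ as parameters in place of the noise. In case (ii) they control the rotation angle freely in every step after the first. Use the second step to place the spin off the poles, which is possible by hypothesis. By Proposition \ref{rank}, the next $n_*$ angles control $u$ and the matrix. The last angle controls the remaining spin coordinate, and $\xi_{n_0}$ controls the final field.

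In case (i), add to all these fields one vector $Z$ with $b(Z)=0$, and let $|Z|\to\infty$. By Lemma \ref{large}, $\Psi$ converges in $C^1_{\rm loc}$ to a map of type (ii), up to a translation and a fixed change of frame. This proves the claim.

Suppose that maps converge in $C^1_{\rm loc}$ to an almost everywhere submersion. Then their images of Gaussian measure converge in total variation, by the submersion theorem and a partition of unity. So the laws of $\Psi$ are absolutely continuous and form a compact set in total variation. It follows that:

\smallskip\noindent
($*$) For each $\delta>0$, after removing mass at most $\delta$, all these laws have densities with a common bound and a common compact support.
\smallskip

\emph{Step 2: little growth is lost.} Let $w_0$ be a decomposable unit $k$-vector and $w_t$ its image at time $t$. Put
\[
\Delta(t,L)=G(t,L)-\log(|w_{t+L}|/|w_t|)\in[0,2CL].
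\]
We claim that for each $\delta>0$ there is $\ell$ such that, for every $L$ and all small enough $\kappa$ (depending on $L$),
\begin{equation}\label{loss}
\mathbb P\{\Delta(t,L)\ge\ell\}\le3\delta\qquad\text{for all }x_0,\ w_0\text{ and }t\ge n_0 .
\end{equation}
By the Markov property we may take $t=n_0$.

Consider first a reference system, and let $g\in\Sp$ be its tangent map up to time $n_0$. The tangent map over the next $L$ steps depends only on the state at time $n_0$ and the later noise. Its symplectic singular value decomposition gives a most expanded unit $k$-vector $w'$, which spans an isotropic plane. Then
\[
\Delta(n_0,L)\le\log\big(|gw_0|/|\langle gw_0,w'\rangle|\big).
\]
The polynomial $g\mapsto\langle gw_0,w'\rangle$ does not vanish identically on $\Sp$. Indeed, up to sign it is the determinant of the symplectic pairing of $w_0$ with $g^{-1}\mathcal Jw'$, where $\mathcal J$ is the standard complex structure. The plane of $g^{-1}\mathcal Jw'$ runs over all isotropic $k$-planes. Since $k\le M+1$, some Lagrangian subspace meets the plane of $w_0$ only in zero, and it contains a $k$-plane for which the pairing is nondegenerate.

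The pairs $(w_0,w')$ form a compact set. So on any compact subset of $\Sp$, the Haar measure of $\{|\langle gw_0,w'\rangle|\le\eta\}$ tends to zero with $\eta$, uniformly in the pair. With ($*$), this gives the bound $2\delta$ for all reference systems, with $\ell$ independent of $L$. For fixed $L$ the event $\Delta\ge\ell$ is closed, and the subsequence property of Step 1 gives (\ref{loss}).

\emph{Step 3: time averages are flat.} Take $\kappa_j\to0$, $n_j\to\infty$ and any initial points. We claim that the averages over $t<n_j$ of the laws of $x_t$ are flat.

By Step 1 we may assume that the law of $(s,\zeta)$ at time $n_0$ converges in total variation to an absolutely continuous law. Markov evolution does not increase total variation distances. So it suffices to start from translates of one bounded density of compact support.

Let $p_t$ be the density at time $t$, let $q_t$ be its image under $\Gamma_\kappa F$, and let $\varphi$ be the density of $\sigma\xi$. Write $\mathcal H$ for differential entropy. Since $F$ preserves volume, $\mathcal H(q_t)=\mathcal H(p_t)-2M\kappa$. Also
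\[
I_t:=\mathcal H(p_{t+1})-\mathcal H(q_t)=\int\mathrm{KL}(q_t^y\,\|\,p_{t+1})\,\varphi(y)\,dy ,
\]
where KL is relative entropy. We have $\E|\zeta_n|^2\le Cn^2$, and Gaussians maximize entropy at given variance. Hence $\mathcal H(p_n)\le C+2M\log n$, and
\[
\frac1n\sum_{t<n}I_t\le2M\kappa+\frac{C+2M\log n}{n}.
\]
Now $p_{t+1}^w-p_{t+1}=\int(q_t^y-p_{t+1})\varphi(y-w)\,dy$. The inequalities of Cauchy--Schwarz and Pinsker give
\[
\|p_{t+1}^w-p_{t+1}\|_1\le e^{|w|^2/2\sigma^2}\sqrt{2I_t}.
\]
Averaging over $t$ proves the claim.

\emph{Step 4: conclusion.} Let $\eta_L$ be the supremum over initial spins of $|\E G(0,L)/L-\Lambda|$ in the random phase model. As far as spins and tangent maps are concerned, that model is a mixture of systems of type (ii), because uniform angles absorb the noise. So ($*$) and the almost everywhere convergence proved in Theorem \ref{main} give $\eta_L\to0$. Step 3 and Lemmas \ref{large} and \ref{phases} give
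\begin{equation}\label{avg}
\limsup_{\kappa\to0,\ n\to\infty}\ \sup_{x_0}\Big|\frac1{nL}\sum_{t<n}\E G(t,L)-\Lambda\Big|\le\eta_L .
\end{equation}
By subadditivity and by telescoping,
\begin{align*}
G(0,n)&\le\frac1L\sum_{t<n}G(t,L)+O(L),\\
\log|w_n|&=\frac1L\sum_{t<n}\big(G(t,L)-\Delta(t,L)\big)+O(L).
\end{align*}
By (\ref{loss}), $\E\Delta(t,L)\le\ell+6CL\delta$ for $t\ge n_0$. Choose $\delta$ small, then $L$ large, then $n$ large and $\kappa_0$ small. With (\ref{avg}) we get, for all $\kappa\le\kappa_0$, $x_0$ and $w_0$,
\[
n(\Lambda-\varepsilon/2)\le\E\log|w_n|\le\E G(0,n)\le n(\Lambda+\varepsilon/2).
\]
These bounds hold for each successive block of $n$ steps, conditionally on the past. The strong law for bounded martingale differences then places all limit points of $G(0,t)/t$ within $\varepsilon/2$ of $\Lambda$, almost surely. Taking differences in $k$ finishes the proof.
\end{proof}

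For $v=v(s_z)$, both hypotheses on $K$ hold whenever $rv'(0)\notin\pi\mathbb Z$.

Both theorems also cover the model of \cite{RGS}, in which the coupling itself is kicked. Its period map is exactly of the form $F_0$, with $\tau=0$, $b(z)=\sum g_k\mathrm{Re}\,z_k$, $c_k=-ig_ke^{-i\omega_kT}$, and $K$ the rotation by $\omega_AT$ about the $z$ axis. These data satisfy (\ref{span}), and the proofs are unchanged. So under (A), if $\omega_AT\notin\pi\mathbb Z$, that model is hyperchaotic in both senses at every nonzero kick strength. This is compatible with the regular noiseless orbits seen in \cite{RGS} at weak kicks and small field amplitude.

\section{Conclusion}

At infinite temperature the kicked Dicke model has no threshold for hyperchaos and no regime with a single positive exponent. Under (A), the number of positive exponents is $0$ when the kick preserves $J_x$ up to sign, and $M+1$ otherwise. For kicks that send no parallel to a parallel and no pole to a pole, any amount of field noise makes these the almost sure exponents from every initial point. Weak loss changes them only slightly.

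The exponents are those of the limit $N\to\infty$. We have not computed their values. Nor have we proved that noiseless orbits have positive infinite-time exponents on a set of positive volume.

\section{Appendix}

We prove Proposition \ref{rank}. Let $\Sigma'$ be defined like $\Sigma$, with $K^{-1}$ in place of $K$. It is also discrete.

\emph{Step 1: a Lie algebra.} A \emph{path} $\pi$ from $u_0$ to $u_n$ is a sequence $s_t=(\theta_t,u_t)$, $0\le t<n$, with $u_{t+1}=u(Ks_t)$ and all $u_t\in(-1,1)$. Put
\[
A(\pi)=BD(s_{n-1})\cdots BD(s_0).
\]
The matrix in the proposition is $B^{-1}A(\pi)B$.

Paths of length $n$ form an analytic manifold with coordinates $u_0,\theta_0,\dots,\theta_{n-1}$. Parametrizing backwards shows that $u_n$ is a submersion on it. The manifold is connected, since adding a step takes the product with a circle and removes a set of codimension two.

Call $\pi$ \emph{regular} if $(u_0,u_n)$ is a submersion at $\pi$. This holds when $D_{21}=\partial_\theta(u\circ K)$ is nonzero at the last step. Let
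\[
\h(\pi)=\{A^{-1}\delta A:\ \delta u_0=\delta u_n=0\}\subset\mathfrak{sp}(V),
\]
where $\delta$ runs over first-order variations of the path. Let $d$ be the largest dimension of $\h(\pi)$ over regular paths of all lengths. Call a regular path \emph{maximal} if it attains $d$.

If $\pi_1$ ends where $\pi_2$ starts, then
\begin{equation}\label{cat}
\h(\pi_1\pi_2)\supset\h(\pi_1)+\Ad(A(\pi_1)^{-1})\h(\pi_2),
\end{equation}
and $\pi_1\pi_2$ is regular if either piece is. So every extension of a maximal path is maximal.

By analyticity, maximal paths are open and dense among paths of some length $n_*-1$. From $u\notin\Sigma$, one step reaches an interval of values. Hence a maximal path of length $n_*$ starts at every $u\notin\Sigma$. Likewise one ends at every $u\notin\Sigma'$. The proposition follows once we show $d=\dim\Sp$.

If both pieces in (\ref{cat}) are maximal, then $\Ad(A(\pi_1))\h(\pi_1)=\h(\pi_2)$. Thus, for maximal $\pi$, the spaces
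\begin{align*}
\g(u)&=\h(\pi)&&(\pi\text{ starts at }u\notin\Sigma),\\
\g'(u)&=\Ad(B^{-1}A(\pi))\h(\pi)&&(\pi\text{ ends at }u\notin\Sigma')
\end{align*}
do not depend on $\pi$. This follows first for $u\notin\Sigma\cup\Sigma'$, and then by continuity. The spaces depend analytically on $u$. Appending one step to a maximal path gives, again with continuity,
\begin{equation}\label{equi}
\Ad(D(\theta,u))\g(u)=\g'(u'),\qquad\Ad(B)\g'(u)=\g(u),
\end{equation}
wherever these are defined, with $u'=u(K(\theta,u))$.

For a maximal path with ends outside $\Sigma\cup\Sigma'$ we have $\Ad(A(\pi))\g(u_0)=\g(u_n)$. Differentiating with the ends fixed gives $[\h(\pi),\g(u_0)]\subset\g(u_0)$. So $\g(u)$ is a Lie algebra for a dense set of $u$, and hence for all $u\notin\Sigma$.

\emph{Step 2: an element that acts only on the spin.} Regard $\mathfrak{sl}(P)$ as acting by zero on $Q$. Put $\fa(u)=\g(u)\cap\mathfrak{sl}(P)$ and $\fa'(u)=\g'(u)\cap\mathfrak{sl}(P)$. Call $u$ \emph{good} if $u\notin\Sigma\cup\Sigma'$ and the image of its parallel contains no pole. The other values form a discrete set. We show that for good $u$, some $X\in\fa(u)$ has $X_{21}\ne0$.

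Take a maximal path $\pi$ ending at $u$, and a variation of it with $\delta u_0=0$ and $\delta u_n=1$. Put $Y=\delta A\,A^{-1}$. Append the step $(\theta,u)$ and vary it by $(\delta\theta,\delta u)=(D_{22},-D_{21})$, which keeps $u'$ fixed. Match this with $-D_{21}$ times the variation of $\pi$. The extended path has the same space $\h$ as $\pi$, so
\[
D^{-1}(D_{22}\,\partial_\theta-D_{21}\,\partial_u)D-D_{21}Y\in\g(u)\qquad\text{for all }\theta .
\]
Every Taylor coefficient in $\theta$ of this expression also lies in $\g(u)$.

At a maximum of the nonconstant function $\theta\mapsto u'$, the entry $D_{21}$ has a zero of finite order $m\ge1$. Let $X$ be the Taylor coefficient of order $m-1$ there. Terms with a factor $D_{21}$ do not contribute to it. So $X$ is a coefficient of $D_{22}D^{-1}\partial_\theta D$, and lies in $\mathfrak{sl}(P)$. Since $\det D=1$, the $(2,1)$ entry of this matrix is
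\[
D_{22}(D_{11}\partial_\theta D_{21}-D_{21}\partial_\theta D_{11})=\partial_\theta D_{21}+O(D_{21}).
\]
Hence $X_{21}\ne0$.

\emph{Step 3: $X$ can be taken invertible on $P$.} It suffices to find one element of $\fa(u)$ that is invertible on $P$, since a generic combination with $X$ then has both properties. If there is none, $\fa(u)$ is a line of nilpotent matrices. We show that this is impossible.

Let $I$ be the component of $(-1,1)\setminus\Sigma$ containing $u$. The map $K$ sends the band over $I$ onto the band over a component $I'$ of $(-1,1)\setminus\Sigma'$, where bands include any adjacent pole. By (\ref{equi}), $\Ad(D)\fa(u)=\fa'(u')$.

The dimensions of $\fa$ on $I$ and of $\fa'$ on $I'$ are constant off discrete sets. One step joins each point of $I$ to an interval in $I'$, and conversely. So the dimensions are constant everywhere, and $\fa,\fa'$ are analytic. They are nilpotent lines on an interval, and hence on all of $I$ and $I'$.

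Their kernels in $P$ define two rotation invariant line fields, and $K$ carries the first to the second. A rotation invariant line field has no continuous extension to a pole. So within these bands $K$ and $K^{-1}$ send poles to poles, and $K$ maps the open cylinder over $I$ onto the one over $I'$.

A closed leaf of either field is a parallel, because it is tangent to a parallel where $u$ is largest, and that parallel is then a leaf. If either field were tangent to a parallel, $K$ or $K^{-1}$ would therefore map that parallel onto a parallel. This does not happen over $I$ or $I'$. So both fields are transverse to the parallels.

There are then area preserving coordinates $(\Theta,u)$ and $(\Theta',u')$, obtained by adding functions of $u$ and $u'$ to the angles, in which the leaves are the lines of constant $\Theta$ and $\Theta'$. In these coordinates $K$ satisfies $\Theta'=f(\Theta)$ and $f'(\Theta)\,\partial_uu'=1$. On each leaf, $u\mapsto u'$ is thus an affine bijection from $I$ to $I'$. There are only two such bijections, so by continuity $u'$ does not depend on $\Theta$. This gives $I\subset\Sigma$, a contradiction.

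\emph{Step 4: irreducibility.} From now on all spaces are complexified. Take an infinite path with every $u_t$ good, and elements $X_t\in\fa(u_t)$ from Step 3. Let $W_0\subset V$ be invariant under $\g(u_0)$, and put $W_{t+1}=BD(s_t)W_t$. By (\ref{equi}), $W_t$ is invariant under $X_t$. Since $X_t^2$ is a nonzero multiple of the projection onto $P$,
\begin{equation}\label{split}
W_t=(W_t\cap P)\oplus(W_t\cap Q).
\end{equation}

Suppose that $e\in W_t$ for some $t$. Then $X_te\in W_t$, so $P\subset W_t$. Hence $W_{t+1}=BW_t$, which contains $Be=e$. Repeating this gives $W_{t+2M}\supset P+BP+\dots+B^{2M}P$. This sum is $V$ by (\ref{span}), so $W_0=V$.

Suppose instead that $e\notin W_t$ for all $t$. If $f\in W_t\cap Q$, then $Bf=b(f)e+Rf\in W_{t+1}$. By (\ref{split}), $b(f)=0$ and $Rf\in W_{t+1}\cap Q$. Iterating and using (\ref{span}) gives $f=0$. So every $W_t$ lies in $P$. Then $W_1\subset P\cap BP=\C e$, which forces $W_0=0$.

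Thus $\g=\g(u_0)$ acts irreducibly.

\emph{Step 5: $\g=\mathfrak{sp}(V)$.} Let $\Omega$ be the symplectic form. Identify $\mathfrak{sp}(V)$ with $\mathrm{Sym}^2V$ by $(xy)w=\Omega(x,w)y+\Omega(y,w)x$. Scale $X=X_0$ so that $Xe_\pm=\pm e_\pm$ for a basis $e_\pm$ of $P$. The eigenspaces of $\mathrm{ad}\,X$ are
\[
\C e_\pm^2,\qquad e_\pm Q,\qquad\C X\oplus\mathrm{Sym}^2Q,
\]
and $\g$ is the sum of its intersections with them. Put $Q_\pm=\{f\in Q:e_\pm f\in\g\}$. The zero eigenspace in $\g$ preserves $Q_\pm$.

We have $[e_+f,e_+f']=\Omega(f,f')e_+^2$. If $e_+^2\notin\g$, then $Q_+$ is isotropic. Each eigenspace in $\g$ then preserves $\C e_-\oplus Q_+$, contrary to irreducibility. So $e_+^2\in\g$, and likewise $e_-^2\in\g$. Hence $\mathfrak{sl}(P)\subset\g$ and $Q_+=Q_-$.

Now $P\oplus Q_+$ is invariant, so $Q_+=Q$. Finally, $[e_+f,e_-f']$ is a nonzero multiple of $ff'$ modulo $\C X$, so $\mathrm{Sym}^2Q\subset\g$. Therefore $\g=\mathfrak{sp}(V)$ and $d=\dim\Sp$. \qed

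\end{document}
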